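# A short proof of Möbius disjointness for skew products on the Heisenberg nilmanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Litman and Wang proved that the Möbius function is disjoint from every Lipschitz skew product on the Heisenberg nilmanifold over a minimal rotation of the two-torus. We give a short direct proof. Van der Corput's lemma reduces the sums in the Kátai–Bourgain–Sarnak–Ziegler criterion to integrals over the torus. These integrals tend to zero because a small translation asymptotically reverses the sign of the integrand. The proof also covers continuous cocycles that are absolutely continuous in one variable, with integrable derivative.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(z)=e^{2\pi iz}$, and let $\mu$ be the Möbius function. Let $G$ be $\mathbb R^3$ with the group law
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'-x'y).$$
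Put $\Gamma=\mathbb Z^3$ and $X=G/\Gamma$. The group $G$ acts on $X$ on the left, and $(0,0,1)$ acts trivially. The fibres of the projection
$$P:X\to\mathbb T^2,\qquad P\big((x,y,z)\Gamma\big)=(x,y),$$
are the orbits of the centre $\{(0,0,z)\}$. Given $\theta=(\alpha,\beta)\in\mathbb R^2$ and a continuous map $h:\mathbb T^2\to\mathbb T$, define
$$Tw=(\alpha,\beta,h(Pw))\,w\qquad(w\in X).$$
Then $P(Tw)=Pw+\theta$, and $T$ commutes with the action of the centre.

**Theorem 1** (Litman–Wang [LW]). *If $1,\alpha,\beta$ are linearly independent over $\mathbb Q$ and $h$ is Lipschitz, then*
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)f(T^nw)=0\qquad\text{for all } f\in C(X),\ w\in X.$$

### Previous work

Theorem 1 is a case of Sarnak's conjecture [S]. The conjecture was proved for rotations by Davenport [D], and for nilsystems, which include the case of constant $h$, by Green and Tao [GT1]. Skew products on $\mathbb T^2$ are treated in [LS, KL, W, dF], under regularity assumptions stronger than Lipschitz continuity. The paper [HLW] treats a different family, in which the Heisenberg nilmanifold is the fibre over a circle.

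The only earlier proof of Theorem 1 that I know is that of [LW]. After the standard reduction to the sums $\sum_n f(T^{pn}w)\overline{f(T^{qn}w)}$, it has four stages:

1. It constructs a subnilmanifold of $X\times X$, a quotient nilmanifold $X_*$, and an induced skew product on $X_*$.
2. It identifies $X_*$ with $\mathbb T^3$ by a discontinuous chart, and computes the resulting cocycle and its iterates.
3. It proves Furstenberg's unique ergodicity criterion [F] for measurable cocycles.
4. It excludes measurable solutions of a cohomological equation, using Luzin's theorem, a recurrence time, and two competing measure estimates.

### What is new

The proof below needs none of these four stages. They are replaced by van der Corput's lemma, one commutation identity in $G$, and one change of variable in an integral over $\mathbb T^2$. The arithmetic inputs are the same as in [LW], and the only system whose ergodic properties we use is the rotation by $\theta$. The same proof weakens the Lipschitz hypothesis (Theorem 3).

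The ingredients have precedents. Lemma 2 is a shearing estimate. Linear growth of the derivative of Birkhoff sums is the classical tool for cocycles of nonzero degree [F, GLL, ILR], and [T] gives a commutator formulation. For shearing on Heisenberg circle bundles, see [AAF]. Removing a central character by differencing is standard, as in [GT2]. The parametrization of pairs of base points by $(pv,qv)$ appears in [KL, LW]. No result from these papers is used in the proof.

## 2. Standard tools

Assume throughout that $1,\alpha,\beta$ are linearly independent over $\mathbb Q$. Integrals and $L^1$ norms on $\mathbb T^2$ refer to Haar probability measure. For a function $\varphi$ on $\mathbb T^2$ or $\mathbb R^2$, put
$$S_m\varphi(v)=\sum_{j=0}^{m-1}\varphi(v+j\theta).$$

**(A) Davenport's theorem** [D]. For every $\lambda\in\mathbb R$, we have $\sum_{n\le N}\mu(n)e(n\lambda)=o(N)$.

**(B) The Kátai–Bourgain–Sarnak–Ziegler criterion** [K, BSZ]. Let $(u_n)$ be a bounded complex sequence with $\sum_{n\le N}u_{pn}\overline{u_{qn}}=o(N)$ for all distinct primes $p,q$. Then $\sum_{n\le N}\nu(n)u_n=o(N)$ for every multiplicative function $\nu$ with $|\nu|\le1$.

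**(C) Weyl's theorem and the mean ergodic theorem for the rotation.** If $\varphi\in C(\mathbb T^2)$, then $\frac1N\sum_{n\le N}\varphi(n\theta)\to\int\varphi$. If $\varphi\in L^1(\mathbb T^2)$, then $\frac1mS_m\varphi\to\int\varphi$ in $L^1$.

Both statements follow for characters by summing a geometric series, and in general by the density of trigonometric polynomials.

**(D) Van der Corput's lemma.** Let $|a_n|\le1$. Suppose that $\gamma_m=\lim_N\frac1N\sum_{n\le N}a_{n+m}\overline{a_n}$ exists for each $m\ge1$, and that $\gamma_m\to0$. Then $\sum_{n\le N}a_n=o(N)$.

Indeed, averaging over $M$ shifts and applying Cauchy–Schwarz gives
$$\limsup_N\Big|\frac1N\sum_{n\le N}a_n\Big|^2\le\limsup_N\frac1N\sum_{n\le N}\Big|\frac1M\sum_{m=1}^Ma_{n+m}\Big|^2\le\frac1M+\frac2M\sum_{m=1}^{M}|\gamma_m|,$$
and the right side tends to $0$ as $M\to\infty$.

## 3. Proof of Theorem 1

### Step 1. Reduction to one frequency

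Say that $f$ has *frequency* $k\in\mathbb Z$ if $f((0,0,z)w)=e(kz)f(w)$ for all $z$ and $w$. For any $f\in C(X)$, the continuous function
$$f_k(w)=\int_0^1f((0,0,z)w)\,e(-kz)\,dz$$
has frequency $k$. Since $f$ is uniformly continuous, the Fejér means $\sum_{|k|<K}(1-|k|/K)f_k$ converge uniformly to $f$. So we may assume that $f$ has frequency $k$ and that $|f|\le1$.

If $k=0$, then $f(w)$ is a uniform limit of trigonometric polynomials in $Pw$. As $P(T^nw)=Pw+n\theta$, the conclusion follows from (A). From now on, $k\ne0$.

### Step 2. The effect of a small translation

Since $T$ commutes with the centre, $f(T^mw)\overline{f(w)}$ is constant on each fibre of $P$. Hence
$$C_m(Pw)=f(T^mw)\overline{f(w)}$$
defines a continuous function $C_m$ on $\mathbb T^2$ with $|C_m|\le1$.

Lift $h$ to a Lipschitz function $H:\mathbb R^2\to\mathbb R$. For each $\ell\in\mathbb Z^2$, the difference $H(v+\ell)-H(v)$ is an integer independent of $v$. Let $d$ be this integer for $\ell=(1,0)$. Then $\psi=\partial_xH-2\beta$ is an integrable function on $\mathbb T^2$, and
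$$c:=\int\psi=d-2\beta\neq0,$$
because $\beta$ is irrational.

For sequences of functions of $v\in\mathbb T^2$, write $A_m\approx B_m$ if $\|A_m-B_m\|_1\to0$ as $m\to\infty$.

**Lemma 2.** *For each fixed $t\in\mathbb R$,*
$$C_m\big(v+(t/m,0)\big)\approx e(kct)\,C_m(v).$$

*Proof.* Let $v\in\mathbb R^2$ represent $Pw$. Since $(\alpha,\beta,z)(j\alpha,j\beta,z')=((j+1)\alpha,(j+1)\beta,z+z')$, induction gives
$$T^mw=(m\alpha,m\beta,S_mH(v))\,w.$$
Put $s=t/m$. The point $(s,0,0)w$ lies over $v+(s,0)$. So for any $\sigma\in\mathbb R$, the group law gives
$$
\begin{aligned}
T^m\big((s,0,0)w\big)&=\big(m\alpha+s,\ m\beta,\ S_mH(v+(s,0))-m\beta s\big)\,w,\\
(s,0,\sigma)\,T^mw&=\big(m\alpha+s,\ m\beta,\ \sigma+S_mH(v)+m\beta s\big)\,w.
\end{aligned}
$$
These two points coincide when $\sigma$ equals
$$\sigma_m(v):=S_mH(v+(s,0))-S_mH(v)-2m\beta s=\int_0^sS_m\psi(v+(r,0))\,dr.\tag{1}$$
Since $f$ has frequency $k$, it follows that
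$$
\begin{aligned}
C_m(v+(s,0))&=e(k\sigma_m(v))\,f\big((s,0,0)T^mw\big)\,\overline{f\big((s,0,0)w\big)}\\
&=e(k\sigma_m(v))\,C_m(v)+o(1).
\end{aligned}
$$
The error is at most $2\sup_{w'\in X}|f((s,0,0)w')-f(w')|$. This bound does not depend on $v$, and it tends to $0$ because $s\to0$ and $X$ is compact.

Finally, (1), translation invariance of the $L^1$ norm, and (C) give
$$\|\sigma_m-ct\|_1\le|s|\,\|S_m\psi-mc\|_1=|t|\,\Big\|\frac1mS_m\psi-c\Big\|_1\longrightarrow0.$$
As $|e(a)-e(b)|\le2\pi|a-b|$ for real $a,b$, the lemma follows. $\square$

### Step 3. The change of sign

Fix $w\in X$ and distinct primes $p,q$. Put $v_0=Pw$ and
$$a_n=f(T^{pn}w)\overline{f(T^{qn}w)}.$$
By (B), it suffices to prove that $\sum_{n\le N}a_n=o(N)$. Regrouping the four factors gives
$$a_{n+m}\overline{a_n}=\Phi_m(n\theta),\qquad\text{where}\quad\Phi_m(v)=C_{pm}(v_0+pv)\,\overline{C_{qm}(v_0+qv)}.$$
Each $\Phi_m$ is continuous on $\mathbb T^2$. By (C), the limit $\gamma_m$ in (D) exists and equals $\int\Phi_m$.

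Translating $v$ by $(t/m,0)$ translates $v_0+pv$ by $\big(\frac{p^2t}{pm},0\big)$. The map $v\mapsto v_0+pv$ preserves Haar measure. So Lemma 2, with $pm$ and $p^2t$ in place of $m$ and $t$, gives
$$C_{pm}\big(v_0+p(v+(t/m,0))\big)\approx e(kcp^2t)\,C_{pm}(v_0+pv).$$
The same holds with $q$ in place of $p$. All these functions are bounded by $1$, so we may multiply the first relation by the conjugate of the second:
$$\Phi_m\big(v+(t/m,0)\big)\approx e\big(kc(p^2-q^2)t\big)\,\Phi_m(v).$$
Since $kc(p^2-q^2)\ne0$, we may take $t=\dfrac1{2kc(p^2-q^2)}$. Then
$$\Phi_m\big(v+(t/m,0)\big)\approx-\Phi_m(v).$$
Integrating over $\mathbb T^2$ gives $\gamma_m=-\gamma_m+o(1)$. Thus $\gamma_m\to0$, and (D) gives $\sum_{n\le N}a_n=o(N)$. This proves Theorem 1. $\blacksquare$

## 4. A stronger statement with the same proof

Let $m_X$ be the $G$-invariant probability measure on $X$.

**Theorem 3.** *Let $1,\alpha,\beta$ be linearly independent over $\mathbb Q$. Let $h:\mathbb T^2\to\mathbb T$ be continuous, with continuous lift $H:\mathbb R^2\to\mathbb R$. Suppose that $x\mapsto H(x,y)$ is locally absolutely continuous for almost every $y$, and that $\partial_xH\in L^1(\mathbb T^2)$. Then for every multiplicative $\nu$ with $|\nu|\le1$, every $f\in C(X)$ and every $w\in X$,*
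$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\nu(n)\Big(f(T^nw)-\int f\,dm_X\Big)=0.$$
*In particular, the conclusion of Theorem 1 holds for such $h$.*

*Proof.* As in Step 1, assume that $f$ has frequency $k$ and $|f|\le1$.

Suppose that $k\ne0$. Then $\int f\,dm_X=0$, by invariance of $m_X$ under the centre. The Lipschitz condition was used only to know that $\psi$ is integrable with mean $d-2\beta$, and that (1) holds for almost every $v$. Both facts hold under the present hypotheses. So Steps 2 and 3 apply unchanged, and (B) gives the conclusion.

If $k=0$, approximation reduces us to $f(w)=e(\ell\cdot Pw)$ with $\ell\in\mathbb Z^2$. The case $\ell=0$ is trivial. If $\ell\ne0$, then $\int f\,dm_X=0$ and
$$f(T^{pn}w)\overline{f(T^{qn}w)}=e\big(n(p-q)\,\ell\cdot\theta\big).$$
For $p\neq q$ this sequence has mean zero, since $\ell\cdot\theta$ is irrational. So (B) applies again.

The last assertion follows from the prime number theorem in the form $\sum_{n\le N}\mu(n)=o(N)$. $\blacksquare$

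The passage from $\mu$ to general $\nu$ is the usual benefit of criterion (B). The gain over [LW] is in the regularity of $h$. For example, Theorem 3 covers $h(x,y)=h_1(x,y)+h_2(y)$, with $h_1$ Lipschitz and $h_2:\mathbb T\to\mathbb T$ an arbitrary continuous map.
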